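\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Limits of elliptic finite-gap potentials]{Limits of Elliptic Finite-gap Potentials: Fixed Period Lattices and Quantization of Spectral Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-gap potentials are dense among the real periodic potentials of Hill's equation. The corresponding approximation problem for elliptic finite-gap potentials is solved here. For a fixed lattice $\Z\oplus iT\Z$, a potential is a limit of real nonsingular elliptic finite-gap potentials if and only if, for some $t\le T$, the Martin measures of its open gaps are positive integer multiples of $1/t$. Two consequences are derived: (i) the open gaps of such a limit obey a sharp lower bound, attained by a Lam\'e potential; and (ii) a set of indices is the set of open gaps of such a limit, for some $T$, exactly when the sum of its reciprocals converges. When $T$ is allowed to tend to infinity, every smooth real periodic potential is shown to be a $C^\infty$ limit of elliptic ones.
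\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\N=\{1,2,\dots\}$, $T>0$ and $\Lambda_T=\Z\oplus iT\Z$. Let $\wp(z;\Lambda)$ be the Weierstrass function of a lattice $\Lambda$. The symbols $L^2$ and $C^\infty$ always denote spaces of \emph{real-valued} functions of period $1$. For $q\in L^2$ we consider Hill's equation
\begin{equation}\label{Hill}
-y''(x)+q(x)y(x)=Ey(x),\qquad x\in\R .
\end{equation}
Let $\Delta(E)$ be half the trace of its monodromy matrix, and let
\[
E_0<E_1^-\le E_1^+<E_2^-\le E_2^+<\cdots
\]
be the roots of $\Delta^2=1$. The $n$-th gap $G_n=[E_n^-,E_n^+]$ is \emph{open} if $E_n^-<E_n^+$. The potential is \emph{finite-gap} if only finitely many gaps are open, and it then extends to a meromorphic function on $\C$. Define
\[
\cE_T=\{q\in C^\infty\mid q\text{ is finite-gap and }q(z+iT)=q(z)\}.
\]
Constants are included, and the periods $1$, $iT$ need not be primitive. The period lattice of a nonconstant real elliptic function is invariant under conjugation. Hence every elliptic finite-gap potential in $C^\infty$ belongs to some $\cE_T$. The basic examples are the Lam\'e potentials $l(l+1)\wp(x+iT/2;\Lambda_T)$, $l\in\N$, whose open gaps are $G_1,\dots,G_l$ \cite{Ince2}.

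Elliptic finite-gap potentials have been studied since the beginning of finite-gap theory. Airault, McKean and Moser \cite{AMM} related their poles to the Calogero--Moser system. Krichever \cite{Kr} and Treibich and Verdier \cite{TV} described their spectral curves as coverings of the torus. Gesztesy and Weikard \cite{GW} characterized them among elliptic potentials by the meromorphy of all solutions of \eqref{Hill}; see the survey \cite{GW2}. Limits with a fixed number of poles are treated in \cite{TV,CKL}.

Two density theorems are close to our subject. Marchenko and Ostrovskii \cite{MO1,MO2} proved that real periodic potentials are limits of finite-gap potentials with the same period. Colombo, Pirola and Previato \cite{CPP} proved that the spectral curves of elliptic solitons are dense in the relevant complex moduli spaces, the elliptic curve being free to vary. The first theorem does not give elliptic approximants, and the second does not prescribe their periods. This leaves the following problem, which to our knowledge has not been answered.\medskip

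\noindent\textbf{Question.} \textit{Which real periodic potentials are limits of elliptic finite-gap potentials with a prescribed lattice $\Lambda_T$ and arbitrarily many poles? Which are limits if only the real period is prescribed?}\medskip

The answer is expressed through the \emph{heights} $h_n=h_n(q)\ge0$, defined by $\cosh h_n=\max_{G_n}|\Delta|$. Thus $G_n$ is open exactly when $h_n>0$. For a bounded sequence $h=(h_n)_{n\in\N}$ of nonnegative numbers, put
\[
\|h\|_r^2=\sum_n n^{2r}h_n^2,\qquad H=\{w\in\C\mid\Re w>0\}.
\]
Let $S_n(h)$ be the vertical slit $[\pi n-ih_n,\pi n+ih_n]$ if $h_n>0$, and the empty set otherwise. Write $S(h)=\bigcup_nS_n(h)$. Finally, let $K(q)$ be the union of $(-\infty,E_0]$ and all $G_n$ with $h_n(q)>0$.\medskip

\noindent\textbf{Theorem A.} (\cite{MO1,MO2,Ko}) \textit{Let $q\in L^2$ and $h=h(q)$.}
\begin{itemize}
\item[(i)] \textit{There is a conformal map $\theta:\C\setminus K(q)\to H\setminus S(h)$ with $\cos\theta=\Delta$, $\theta(\bar E)=\overline{\theta(E)}$ and $\theta(E)\sim\sqrt E$ as $E\to i\infty$, under which an open gap $G_n$ corresponds to $S_n(h)$. Moreover,}
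\[
\sqrt{E_n^+-E_0}-\sqrt{E_n^--E_0}\le 2h_n .
\]
\item[(ii)] \textit{There are vectors $\eta_n(q)\in\R^2$ with $|\eta_n(q)|=h_n$ such that the map $q\mapsto(\int_0^1q,(\eta_n(q))_n)$ is a homeomorphism of $L^2$ onto the Hilbert space $\R\times\{(\eta_n)\mid\sum n^2|\eta_n|^2<\infty\}$.}
\item[(iii)] \textit{$q\in C^\infty$ if and only if $\|h\|_r<\infty$ for every $r$.}
\end{itemize}\medskip

If $h$ has finite support, let $M_h$ be the harmonic function on $H\setminus S(h)$ which vanishes on $\partial H\cup S(h)$ and for which $M_h-\Re w$ is bounded. In general, let $h^{[N]}=(h_1,\dots,h_N,0,\dots)$, and let $M_h$ be the decreasing limit of $M_{h^{[N]}}$. Either $M_h\equiv0$, or $M_h$ is a Martin function of the slit half-plane. We call
\begin{equation}\label{omega}
\omega_n(h)=\frac1{2\pi}\oint\frac{\partial M_h}{\partial\nu}\,|dw|\ \ge0
\end{equation}
the \emph{Martin measure} of the $n$-th gap. The contour surrounds only the $n$-th slit, and $\nu$ is its outer normal. We write $\omega_n(q)=\omega_n(h(q))$.

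The first part of the question is answered by our main theorem.

\begin{theorem}\label{main}
Let $T>0$ and $q\in L^2$. The following statements are equivalent.
\begin{itemize}
\item[(1)] $q$ belongs to the closure $\overline{\cE_T}$ of $\cE_T$ in $L^2$.
\item[(2)] There is $t\in(0,T]$ such that $t\,\omega_n(q)$ is a positive integer for every open gap $G_n$ of $q$.
\end{itemize}
If $q\in C^\infty$, they are also equivalent to the following.
\begin{itemize}
\item[(3)] $q$ is a limit of elements of $\cE_T$ in $C^\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
For a finite-gap potential, the integrality in \textup{(2)} says that $it$ is a period (Proposition \ref{elliptic}). Thus the imaginary period is not preserved in the limit. It can drop to any smaller value, commensurable with $T$ or not. The drop is produced by many very small gaps which escape to infinity and screen the remaining ones.
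\end{remark}

The set $\overline{\cE_T}$ turns out to be nowhere dense (Corollary \ref{nowhere}). Nevertheless, these sets fill up the whole space asymptotically. This answers the second part of the question, and is a real periodic counterpart of \cite{CPP}.

\begin{theorem}\label{dense}
For every $q\in C^\infty$ there are potentials $q_T\in\cE_T$, $T>0$, such that $q_T\to q$ in $C^\infty$ as $T\to\infty$.
\end{theorem}

Our arguments rest on the maximum principle and use the reality of the potentials. We make no claim about complex-valued potentials.\medskip

\textbf{Organization of the Paper:}
\begin{itemize}
\item Section \ref{sec:gaps}. Theorem \ref{main} is applied to the size and the distribution of the open gaps of the limits.
\item Section \ref{sec:potential}. We establish monotonicity, rigidity and convergence properties of the Martin measures.
\item Section \ref{sec:spectral}. The Martin measures are related to the monodromy along the imaginary period.
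\item Section \ref{sec:proofs}. We carry out the screening construction and prove Theorems \ref{main} and \ref{dense}.
\end{itemize}

\section{Gap Structure of the Limits}\label{sec:gaps}

This section uses Theorem \ref{main} and the tools of Sections \ref{sec:potential} and \ref{sec:spectral}. Its results are not needed later.

\subsection{A Sharp Lower Bound}

For $n\in\N$, consider the Lam\'e potential
\[
L_{n,T}(x)=2\wp\bigl(x+\tfrac{iT}2;\tfrac1n\Z\oplus iT\Z\bigr)\in\cE_T .
\]
As a potential of period $1$, its only open gap is $G_n$. Denote the height of this gap by $h^*(n,T)$. By Proposition \ref{elliptic}, $m=T\omega_n(L_{n,T})$ is a positive integer, and $iT/m$ is also a period. Hence
\begin{equation}\label{Lame}
\omega_n(L_{n,T})=1/T .
\end{equation}

\begin{theorem}\label{sharp}
If $q\in\overline{\cE_T}$, then for every $n$ either $h_n(q)=0$ or
\[
h_n(q)\ge h^*(n,T)\ge\pi n\,e^{-\pi nT}.
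\]
\end{theorem}

\begin{proof}
Let $f(\rho)$ be the Martin measure of a single slit of height $\rho$ at $\pi n$. Then $f(0)=0$. The function $f\ge 0$ is continuous by Lemma \ref{convergence} and injective by Lemma \ref{monotone}(ii), so it is strictly increasing. If $h_n(q)>0$, then Theorem \ref{main}, Lemma \ref{monotone}(i) and \eqref{Lame} give
\[
f(h^*(n,T))=1/T\le\omega_n(q)\le f(h_n(q)).
\]
This is the first inequality. For the single slit of height $h^*=h^*(n,T)$, formulas \eqref{onslit} and \eqref{green} give $\pi n\ge T^{-1}\log(\pi n/h^*)$, which is the second.
\end{proof}

\begin{corollary}
$L_{1,t}\in\overline{\cE_T}$ if and only if $t\le T$. Moreover, $\overline{\cE_t}\subset\overline{\cE_T}$ if and only if $t\le T$.
\end{corollary}

\begin{proof}
Combine \eqref{Lame} with Theorem \ref{main}.
\end{proof}

\subsection{The Set of Open Gaps}

The closure contains infinite-gap potentials. Their open gaps are governed by a condition of M\"untz type.

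\begin{theorem}\label{Muntz}
A set $A\subset\N$ is the set of indices of the open gaps of some $q\in\bigcup_{T>0}\overline{\cE_T}$ if and only if $\sum_{n\in A}1/n<\infty$. In that case $q$ can be chosen in $C^\infty$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{main} and \eqref{sum}. Conversely, suppose the sum converges. Let $h_n=e^{-n}$ for $n\in A$, and $h_n=0$ otherwise. We claim that
\begin{equation}\label{inf}
\omega_n(h)\ge 1/t\qquad\text{for some }t>0\text{ and all }n\in A .
\end{equation}
This is clear if $A$ is finite, so let $A$ be infinite. We first show that
\[
R_n:=\sum_{l\in A,\ l\ne n}\log\frac{n+l}{|n-l|}=o(n).
\]
Fix $\varepsilon\in(0,1)$. The terms with $|n-l|\le\varepsilon n$ contribute at most $2\varepsilon n\log(3e/\varepsilon)$. Any other term, divided by $n$, is at most $2/|n-l|\le2(1+1/\varepsilon)/l$, and tends to $0$ for fixed $l$. Dominated convergence, followed by $\varepsilon\to0$, gives $R_n=o(n)$.

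Let $\mu_l$ be the part of $\mu_{h^{[N]}}$ on the $l$-th slit. By \eqref{onslit} and \eqref{green}, its mass is at most $\pi$. Hence, for all $n\in A$ with $n_0\le n\le N$, where $n_0$ is independent of $N$,
\[
G\mu_n\ge\pi n-\pi R_n\ge\pi n/2\qquad\text{on }S_n(h).
\]
Integrate against the arcsine measure of $S_n(h)$ and use \eqref{arcsine}. After enlarging $n_0$, we obtain $\pi n/2\le2n\,\omega_n(h^{[N]})$. Letting $N\to\infty$ gives $\omega_n(h)\ge\pi/4$ for $n\in A$, $n\ge n_0$. In particular $M_h\not\equiv0$, so the finitely many remaining measures are positive. This proves \eqref{inf}.

Lemma \ref{prescribe} now gives $k\le h$ with $t\omega_n(k)=1$ for all $n\in A$. By Theorem A, $k=h(q)$ for some $q\in C^\infty$. Its open gaps are indexed by $A$, and $q\in\overline{\cE_t}$ by Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{nowhere}
Each $\overline{\cE_T}$ is nowhere dense in $L^2$, and their union is meagre. The Mathieu potential $a\cos2\pi x$, $a\in\R\setminus\{0\}$, belongs to none of them.
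\end{corollary}

\begin{proof}
A potential with all gaps open lies in no $\overline{\cE_T}$, by Theorem \ref{Muntz}. Such potentials are dense by Theorem A(ii), and they include the Mathieu potentials \cite{Ince1}. The union may be taken over $T\in\N$, since the sets increase with $T$.
\end{proof}

\section{Potential Theory}\label{sec:potential}

All sequences of heights in this section are bounded, and inequalities between them are understood termwise. We refer to \cite{AG} for classical potential theory and to \cite{EY} for Martin functions and comb domains.

\subsection{The Martin Function}

The Green function of $H$ and the potential of a measure $\mu$ are
\[
g(w,v)=\log\Bigl|\frac{w+\bar v}{w-v}\Bigr|,\qquad G\mu(w)=\int g(w,v)\,d\mu(v).
\]
Recall that a subharmonic function on $H$ which is majorized by a Green potential is nonpositive. For $w\in S_n(h)$ and $v\in S_l(h)$ we have
\begin{equation}\label{green}
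g(w,v)\le\log\frac{n+l}{|n-l|}\quad(l\ne n),\qquad g(w,v)\ge\log\frac{\pi n}{h_n}\quad(l=n).
\end{equation}
Also, with an error depending only on $\sup_n h_n$,
\begin{equation}\label{gone}
g(1,v)=\frac2{\pi l}\bigl(1+O(1/l)\bigr),\qquad v\in S_l(h).
\end{equation}
The slit $S_n(h)$ has logarithmic capacity $h_n/2$. Its arcsine probability measure $\nu_n$ therefore satisfies
\begin{equation}\label{arcsine}
\int\log\frac1{|w-v|}\,d\nu_n(v)\le\log\frac2{h_n},\qquad w\in\C .
\end{equation}

Let $\mathcal U(h)$ be the class of continuous functions $u$ on $H$ which vanish on $S(h)$, are harmonic elsewhere, and satisfy $0\le u\le\Re w$. They are subharmonic on $H$. We have $M_h\in\mathcal U(h)$; continuity on the slits follows from $0\le M_h\le M_{h^{[N]}}$. If $\mu_h$ is the Riesz measure of $M_h$, then $\omega_n(h)=\mu_h(S_n(h))$. The domain $H\setminus S(h)$ is connected. Hence, if $M_h\not\equiv0$, then $M_h>0$ off $S(h)$, and $\omega_n(h)>0$ exactly when $h_n>0$.

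\begin{lemma}\label{representation}
Let $u\in\mathcal U(h)$ have Riesz measure $\mu$. Then, for some $s\in[0,1]$,
\[
u=s\Re w-G\mu=sM_h .
\]
In particular, if $M_h\not\equiv0$, then $M_h=\Re w-G\mu_h$, and
\begin{gather}
G\mu_h=\pi n\quad\text{on }S_n(h),\label{onslit}\\
\sum_n\omega_n(h)/n<\infty.\label{sum}
\end{gather}
\end{lemma}

\begin{proof}
The function $\Re w-u$ is nonnegative and superharmonic. Its greatest harmonic minorant lies between $0$ and $\Re w$, so it equals $(1-s)\Re w$ with $s\in[0,1]$. The Riesz decomposition gives $u=s\Re w-G\mu$.

The function $(u-sM_{h^{[N]}})^+$ is subharmonic on $H$. It is majorized by $s(\Re w-M_{h^{[N]}})$, which is a Green potential. Hence it vanishes, and $u\le sM_h$. Now $sM_h-u$ is nonnegative, vanishes on $S(h)$ and is harmonic elsewhere. So it is subharmonic on $H$. It is majorized by $G\mu$, and therefore vanishes.

For $u=M_h\not\equiv0$ this forces $s=1$, which gives \eqref{onslit}. Finally, \eqref{sum} follows from $G\mu_h(1)\le1$ and \eqref{gone}.
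\end{proof}

\begin{lemma}\label{monotone}
Let $k\le h$.
\begin{itemize}
\item[(i)] We have $M_h\le M_k$. If $k_n=h_n$, then $\omega_n(h)\le\omega_n(k)$.
\item[(ii)] If $M_h\not\equiv0$ and $\omega_n(k)=\omega_n(h)$ for all $n$, then $k=h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first assertion is the maximum principle applied to the truncations. If $k_n=h_n>0$, then $V=M_k-M_h\ge0$ vanishes on the $n$-th slit and is harmonic nearby. It is therefore subharmonic near that slit, so its Riesz mass $\omega_n(k)-\omega_n(h)$ there is nonnegative. If $k_n=h_n=0$, both measures vanish.

(ii) By Lemma \ref{representation}, $V=\sum_nG\sigma_n$, where $\sigma_n$ is the restriction of $\mu_h-\mu_k$ to $S_n(h)$. Each $\sigma_n$ has total mass zero and total variation at most $2\omega_n(h)$. Put $\varphi_n(y)=g(1+iy,\pi n)$. This function is integrable, even, and decreasing in $|y|$. Its total variation is $2\varphi_n(0)\le C/n$. Identifying the point $\pi n+i\eta$ of the slit with $\eta$, we have
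\[
G\sigma_n(1+iy)=\int\bigl(\varphi_n(y-\eta)-\varphi_n(y)\bigr)\,d\sigma_n(\eta).
\]
Consequently,
\[
\int_\R G\sigma_n(1+iy)\,dy=0,\qquad
\int_\R|G\sigma_n(1+iy)|\,dy\le\frac{2Ch_n\omega_n(h)}n .
\]
The last bound is summable by \eqref{sum}. Hence $\int_\R V(1+iy)\,dy=0$. Since $V\ge0$, it vanishes on this line, and so on all of $H\setminus S(h)$ by the minimum principle. Thus $M_k=M_h$. The zero sets $S(k)$ and $S(h)$ of these functions coincide.
\end{proof}

\subsection{Variation of the Slits}

The Martin measures are not continuous when slits escape to infinity. The next lemma shows that the discontinuity is a common factor, and computes it.

\begin{lemma}\label{convergence}
Let $h^j$ be finitely supported, uniformly bounded, and termwise convergent to $h$. After passing to a subsequence, there is $s\in[0,1]$ such that
\[
\omega_n(h^j)\to s\,\omega_n(h)\quad\text{for all }n,
\]
and
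\begin{equation}\label{escape}
1-s=\lim_{N\to\infty}\limsup_{j\to\infty}\sum_{n>N}\frac{2\omega_n(h^j)}{\pi n}.
\end{equation}
In particular, each $\omega_n$ is continuous on the sequences supported in a fixed finite set.
\end{lemma}

\begin{proof}
Since $0\le M_{h^j}\le\Re w$, a subsequence converges locally uniformly on $H\setminus(S(h)\cup\pi\N)$ to a harmonic function $u$. If $h_n=0$, the singularity of $u$ at $\pi n$ is removable. If $h_n>0$, the lengths of $S_n(h^j)$ are eventually bounded below, and Beurling's estimate gives
\[
M_{h^j}(w)\le C\operatorname{dist}(w,S_n(h^j))^{1/2}
\]
near $S_n(h)$, with $C$ independent of $j$. Hence $u\in\mathcal U(h)$. By Lemma \ref{representation}, $u=sM_h=s\Re w-G\mu$ with $\mu=s\mu_h$. Taking fixed contours in \eqref{omega} gives the convergence of the Martin measures.

By bounded convergence, $M_{h^j}\to u$ in $L^1_{\rm loc}$, so $\mu_{h^j}\to\mu$ vaguely. Moreover,
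\[
G\mu_{h^j}(1)=1-M_{h^j}(1)\longrightarrow1-s+G\mu(1).
\]
Subtracting the contribution of the first $N$ slits, we obtain
\[
\lim_{j\to\infty}\int_{\Re v>\pi N}g(1,v)\,d\mu_{h^j}(v)=1-s+\int_{\Re v>\pi N}g(1,v)\,d\mu(v).
\]
Letting $N\to\infty$ and using \eqref{gone} proves \eqref{escape}. If the supports lie in a fixed finite set, then $s=1$ for every such subsequence.
\end{proof}

We can lower the Martin measures to prescribed values by shortening the slits. The proof is the usual argument with a minimal supersolution.

\begin{lemma}\label{prescribe}
Suppose $M_h\not\equiv0$ and $0\le a_n\le\omega_n(h)$ for all $n$. For every $N$ there is $k^N\le h^{[N]}$ with
\[
\omega_n(k^N)=a_n,\qquad n\le N .
\]
Every termwise limit $k$ of a subsequence of $(k^N)$ satisfies $k\le h$ and $\omega_n(k)=a_n$ for all $n$.
\end{lemma}

\begin{proof}
Consider the sequences $0\le k\le h^{[N]}$ such that $\omega_n(k)\ge a_n$ for all $n\le N$. This set is compact by Lemma \ref{convergence}, and contains $h^{[N]}$ by Lemma \ref{monotone}(i). Let $k^N$ minimize $\sum k_n$ on it.

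Suppose $\omega_n(k^N)>a_n$ for some $n\le N$. Then $k^N_n>0$. A small decrease of $k^N_n$ preserves this strict inequality and, by Lemma \ref{monotone}(i), does not decrease any other Martin measure. This contradicts minimality.

Finally, $\sum a_n/n<\infty$ by \eqref{sum}. Thus $s=1$ in Lemma \ref{convergence} for any termwise convergent subsequence of $(k^N)$, and the last assertion follows.
\end{proof}

\section{Spectral Theory}\label{sec:spectral}

\subsection{Monodromy along the Imaginary Period}

Let $q$ be finite-gap, with $d$ open gaps. Its spectral curve $\Gamma$ is the compact Riemann surface of
\[
Y^2=R(E):=(E-E_0)\prod_{h_n>0}(E-E_n^-)(E-E_n^+).
\]
It consists of two copies of $\C\setminus K(q)$, glued crosswise along $K(q)$. Near its point $\infty$, we use $1/\kappa$ as a coordinate, where $\kappa^2=E$ and $\Re\kappa>0$ on the first sheet. We need the following standard facts.\medskip

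\noindent\textbf{Theorem B.} (\cite{BBEIM}, \cite[Chapter 1]{GH}) \textit{There is an effective divisor $D$ of degree $d$ on $\Gamma\setminus\{\infty\}$ with the following properties.}
\begin{itemize}
\item[(i)] \textit{For $x\in\C$ outside a discrete set, there is a unique meromorphic function $\psi(x,\cdot)$ on $\Gamma\setminus\{\infty\}$ with poles bounded by $D$ and with}
\[
\psi(x,P)=e^{i\kappa x}(1+O(1/\kappa))\quad\textit{at }\infty .
\]
\textit{This Baker--Akhiezer function is meromorphic in $x$ and solves \eqref{Hill}.}
\item[(ii)] \textit{There is a monic polynomial $F(x,E)$ of degree $d$ in $E$, whose coefficients are polynomials in $q$ and its derivatives, such that}
\[
\phi:=\frac{\psi_x}{\psi}=\frac{iY+\frac12F_x}{F},\qquad \tfrac12FF_{xx}-\tfrac14F_x^2-(q-E)F^2=R(E).
\]
\end{itemize}\medskip

It is known that elliptic solutions are characterized by integrality of the periods of real-normalized differentials; see \cite{Kr,GK}. The next proposition is the form which this criterion takes for real Hill potentials. We include a proof.

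\begin{proposition}\label{elliptic}
A finite-gap potential $q$ belongs to $\cE_T$ if and only if $T\omega_n(q)\in\Z$ for every $n$.
\end{proposition}

\begin{proof}
Let $h=h(q)$ and $m(E)=M_h(\theta(E))$. This function is harmonic off $K(q)$, vanishes on $K(q)$, and satisfies $m(\bar E)=m(E)$. Give it the opposite sign on the second sheet. By reflection, it becomes a harmonic function on $\Gamma\setminus\{\infty\}$. Since there are only finitely many slits, $\theta=\kappa+O(1/\kappa)$, and so $m=\Re\kappa+O(1/|\kappa|)$.

Let $W=\kappa+O(1/\kappa)$ be the Abelian integral with real part $m$. Its periods are purely imaginary. The cycles over the open gaps and over the bounded spectral bands generate $H_1(\Gamma,\Z)$. By \eqref{omega} and conformal invariance, the period around $G_n$ is $\pm2\pi i\,\omega_n(q)$. Along a band, $dW$ is real by the symmetry of $m$, so the corresponding period is zero. Therefore
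\begin{equation}\label{single}
e^{-TW}\text{ is single-valued on }\Gamma\setminus\{\infty\}\iff T\omega_n(q)\in\Z\text{ for all }n .
\end{equation}

Suppose these conditions hold. The uniqueness in Theorem B(i) gives
\[
\psi(x+iT,P)=e^{-TW(P)}\psi(x,P).
\]
Since $\psi$ solves \eqref{Hill}, it follows that $q(x+iT)=q(x)$.

Conversely, suppose $q\in\cE_T$. Then $F$ and $\phi$ have period $iT$, so the multiplier
\[
\chi(P)=\psi(x+iT,P)/\psi(x,P)
\]
is independent of $x$. It is meromorphic on $\Gamma\setminus\{\infty\}$ and equals $e^{-T\kappa}(1+O(1/\kappa))$ at $\infty$. We claim that it has no zeros or poles.

Fix $P_0\ne\infty$. The function $F(\cdot,E(P_0))$ is not identically zero, since otherwise $R$ would have a double root by Theorem B(ii). Choose a regular point $x_0$ of $q$ where it does not vanish. For $P$ near $P_0$, take the solution with Cauchy data $(1,\phi(x_0,P))$ at $x_0$, and continue it to $x_0+iT$ along a path avoiding the poles of $q$. Its Cauchy data there are $\chi(P)(1,\phi(x_0,P))$. They are holomorphic in $P$ and nonzero, which proves the claim.

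Thus $\log|\chi|+Tm$ is harmonic on $\Gamma\setminus\{\infty\}$ and tends to $0$ at $\infty$. It vanishes identically, so $e^{-TW}=\chi$ is single-valued. Now \eqref{single} completes the proof.
\end{proof}

\subsection{From Heights to Potentials}

To obtain smooth convergence we use Birkhoff coordinates.\medskip

\noindent\textbf{Theorem C.} (\cite{KP}) \textit{There is a map $q\mapsto(\xi_n(q))_{n\in\N}$, $\xi_n\in\R^2$, which for every integer $r\ge0$ is a homeomorphism from the real periodic potentials of mean zero in the Sobolev space $H^r$ onto $\{(\xi_n)\mid\sum n^{2r+1}|\xi_n|^2<\infty\}$. The number $|\xi_n(q)|^2$ is a fixed multiple of $\int_{G_n}\operatorname{arccosh}|\Delta|\,dE$.}

\begin{lemma}\label{lift}
Let $q\in L^2$ and $\|k^j-h(q)\|_1\to0$, where $k^j\ge0$. Then there are $q_j\to q$ in $L^2$ with $h(q_j)=k^j$. If, for every $r$, the norms $\|k^j\|_r$ are bounded in $j$, then $q_j\to q$ in $C^\infty$.
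\end{lemma}

\begin{proof}
By Theorem A(ii), choose $q_j$ with the same mean as $q$, and with $\eta_n(q_j)$ of length $k^j_n$ and the same direction as $\eta_n(q)$. The direction is arbitrary if $\eta_n(q)=0$. Then $q_j\to q$ in $L^2$.

For the second assertion we may assume that the mean is zero. On bounded subsets of $L^2$ we have $E_n^+-E_0\le Cn^2$. Theorem A(i) then shows that the $n$-th gap of $q_j$ has length at most $Cnk_n^j$, so
\[
|\xi_n(q_j)|^2\le Cn(k^j_n)^2 .
\]
Thus the Birkhoff coordinates of $q_j$ are bounded in every weighted space of Theorem C and converge in the weakest one. By interpolation they converge in all of them, and Theorem C applies.
\end{proof}

\section{Approximation Theory and The Proofs}\label{sec:proofs}

Let $\cH_T$ be the set of finitely supported $h\ge0$ such that $T\omega_n(h)\in\Z$ for all $n$. By Proposition \ref{elliptic},
\begin{equation}\label{HT}
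\cE_T=\{q\in L^2\mid h(q)\in\cH_T\}.
\end{equation}

\subsection{Screening}

The following proposition is the main step in the proof of Theorem \ref{main}.

\begin{proposition}\label{screen}
Let $0<t<T$ and $r\ge1$. Then $\cH_t$ is contained in the closure of $\cH_T$ with respect to $\|\cdot\|_r$.
\end{proposition}

\begin{proof}
The assertion is transitive in $(t,T)$, so we may assume $t/T>5/6$. Let $h\in\cH_t$, and fix $s\in(t/T,1)$. For large $J\in\N$, put
\[
A_J=\{J^2+lJ\mid1\le l\le J\}\subset(J^2,2J^2],\qquad\delta_J=e^{-\sqrt J}.
\]
The set $A_J$ is disjoint from the support of $h$. For $0\le\delta\le\delta_J$, define
\[
h^{J,\delta}=h+\delta\mathbf 1_{A_J},\qquad\beta_J(\delta)=\sum_{n\in A_J}\frac{2\omega_n(h^{J,\delta})}{\pi n}.
\]
Note that $\|\delta_J\mathbf 1_{A_J}\|_r\to0$ as $J\to\infty$.\medskip

\noindent\textbf{Step 1.} We prove that $\beta_J(\delta_J)>1/6$ for large $J$.

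Let $\mu$ be the Riesz measure associated with $h^{J,\delta_J}$. Let $\nu$ be the average of the arcsine measures of the $J$ new slits. On a new slit, \eqref{green}, \eqref{arcsine} and $J!\ge(J/e)^J$ give
\[
G\nu\le\frac1J\log\frac{10\pi J^2}{\delta_J}+\frac2J\sum_{l=1}^J\log\frac{4J}l\le o(1)+2\log(4e).
\]
On $S(h)$ we have $G\nu=o(1)$ by \eqref{green}. Hence $G\nu\le5$ on the support of $\mu$ for large $J$. Using \eqref{onslit} and Lemma \ref{monotone}(i), we obtain
\[
\pi J^2\le\int G\mu\,d\nu=\int G\nu\,d\mu\le5\sum_{n\in A_J}\omega_n(h^{J,\delta_J})+5\sum_n\omega_n(h).
\]
Since $n\le2J^2$ on $A_J$, this yields $\beta_J(\delta_J)\ge1/5-o(1)$.\medskip

\noindent\textbf{Step 2.} We adjust the new slits and make all the measures integral.

The function $\beta_J$ is continuous, $\beta_J(0)=0$, and $1-s<1/6$. By Step 1 we can choose $\delta=\delta(J)$ with $\beta_J(\delta)=1-s$. Write $h^J=h^{J,\delta(J)}$. Lemma \ref{convergence}, applied to arbitrary subsequences, shows that
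\[
\omega_n(h^J)\to s\,\omega_n(h)\qquad\text{for every }n .
\]
Define
\[
a^J_n=\begin{cases}
t\,\omega_n(h)/T,&n\notin A_J,\\[2pt]
\lfloor T\omega_n(h^J)\rfloor/T,&n\in A_J.
\end{cases}
\]
Then $Ta^J_n\in\Z$. Since $s>t/T$ and $h$ has finite support, $a^J_n\le\omega_n(h^J)$ for all $n$ once $J$ is large. Lemma \ref{prescribe}, with $N=2J^2$, gives
\[
k^J\in\cH_T,\qquad k^J\le h^J,\qquad\omega_n(k^J)=a^J_n\quad\text{for all }n .
\]

\noindent\textbf{Step 3.} We pass to the limit.

Along a subsequence, $k^J$ converges in $\|\cdot\|_r$ to a sequence $k(s)\le h$. Taking integer parts has a negligible effect on $\beta_J$:
\[
\sum_{n\in A_J}\frac{2a^J_n}{\pi n}=1-s+O(1/J).
\]
By \eqref{escape}, the factor in Lemma \ref{convergence} for $(k^J)$ is therefore again $s$. Hence
\[
s\,\omega_n(k(s))=\frac tT\,\omega_n(h)\qquad\text{for all }n .
\]

Now let $s\downarrow t/T$. All the sequences $k(s)$ are supported in the support of $h$. By Lemma \ref{convergence}, each of their limit points $k\le h$ satisfies $\omega_n(k)=\omega_n(h)$ for all $n$. Lemma \ref{monotone}(ii) gives $k=h$. Since every $k(s)$ lies in the closure of $\cH_T$, so does $h$.
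\end{proof}

\subsection{The Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Put $h=h(q)$. If $h=0$, then $q$ is constant by Theorem A(ii), and all three statements hold. Assume $h\ne0$.

Suppose (1) holds. By Theorem A(ii) and \eqref{HT}, there are $h^j\in\cH_T$ with $\|h^j-h\|_1\to0$. By Lemma \ref{convergence}, along a subsequence,
\[
T\omega_n(h^j)\to sT\omega_n(h)\qquad\text{for all }n,
\]
with $s\in[0,1]$. If $h_n>0$, then $h^j_n>0$ for large $j$, so the numbers on the left are positive integers. Their limit is a positive integer too. In particular $s>0$, and (2) holds with $t=sT$.

Suppose (2) holds. Then $M_h\not\equiv0$. Apply Lemma \ref{prescribe} with $a_n=\omega_n(h)$. It gives $k^N\in\cH_t$ with $k^N\le h$, and every termwise limit $k$ of a subsequence satisfies $\omega_n(k)=\omega_n(h)$ for all $n$. By Lemma \ref{monotone}(ii), $k=h$. Dominated convergence now yields
\[
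\|k^N-h\|_r\to0\qquad\text{whenever }\|h\|_r<\infty .
\]
By Proposition \ref{screen}, which is needed only if $t<T$, the sequence $h$ lies in the $\|\cdot\|_r$-closure of $\cH_T$ for each such $r\ge1$. Taking $r=1$ and using Lemma \ref{lift} and \eqref{HT}, we obtain (1).

If $q\in C^\infty$, every $r$ is allowed by Theorem A(iii). Choose $\tilde k^j\in\cH_T$ with $\|\tilde k^j-h\|_j\le1/j$. Then Lemma \ref{lift} gives (3). Finally, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $h=h(q)$, and fix $N$. For every $T>0$, Lemma \ref{prescribe} gives $k^T\le h^{[N]}$ with
\[
\omega_n(k^T)=\lfloor T\omega_n(h^{[N]})\rfloor/T\qquad\text{for all }n .
\]
Thus $k^T\in\cH_T$. As $T\to\infty$, every limit point of $k^T$ has the same Martin measures as $h^{[N]}$, by Lemma \ref{convergence}. Lemma \ref{monotone}(ii) shows that $k^T\to h^{[N]}$.

By Theorem A(iii), $\|h^{[N]}-h\|_r\to0$ as $N\to\infty$, for every $r$. Hence the $\|\cdot\|_r$-distance from $h$ to $\cH_T$ tends to $0$ as $T\to\infty$. A diagonal choice gives $\tilde k^T\in\cH_T$ converging to $h$ in all these norms. Lemma \ref{lift} and \eqref{HT} provide the required potentials $q_T$.
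\end{proof}

\end{document}
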